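# A short proof of the characterization of planar lattice sets with minimal vertex boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Levcovitz, Margolis and Stark characterized the finite subsets of $\mathbb Z^2$ whose vertex boundary is as small as possible for their size. We give a short, self-contained proof of their theorem. We split the set into its two checkerboard colour classes and count the neighbours of each class along diagonals. For a minimal set this count is exact, and the characterization is its equality case. No earlier isoperimetric result is used.

## 1. Introduction

Join two points of $\mathbb Z^2$ when their $\ell_1$-distance is 1. The *boundary* $\partial A$ of a set $A$ consists of the points outside $A$ that have a neighbour in $A$. For $n\ge1$ put
$$f(n)=\min\{|\partial A| : |A|=n\}.$$
A finite nonempty set $A$ is *minimal* if $|\partial A|=f(|A|)$. The following notions are from [GLMS].

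- A *box* is a nonempty set of the form $\{(x,y)\in\mathbb Z^2: a\le y+x\le b,\ c\le y-x\le d\}$ with $a,b,c,d\in\mathbb Z$. The smallest box containing $A$ is denoted $\operatorname{enc}(A)$.
- A *cone* is an image of $\{(x,y)\in\mathbb Z^2: y+x\ge0,\ y-x\ge0\}$ under an automorphism of the graph.
- The *excess* of a box $B$ is
$$\operatorname{Ex}(B)=\max\{|B|-|M| : M\text{ is minimal and }|\partial M|=|\partial B|\}.$$
Corollary 5 confirms that such a set $M$ always exists.

**Theorem** (Gupta–Levcovitz–Margolis–Stark [GLMS, Theorem 7.6]). *Let $A\subset\mathbb Z^2$ be finite and nonempty. Put $B=\operatorname{enc}(A)$, $N=|B\setminus A|$ and $E=\operatorname{Ex}(B)$. The following are equivalent:*

*(i) $A$ is minimal;*

*(ii) $|\partial A|=|\partial B|$ and $N\le E$;*

*(iii) $\mathbb Z^2\setminus A$ is a union of cones and $N\le E$.*

### Previous work

Wang and Wang [WW] constructed a nested sequence of minimal sets, one of each size. Altshuler et al. [AYVWB] and Sieben [S] determined the least boundary of a connected set of $n$ points, which is $2+\lceil\sqrt{8n-4}\,\rceil$. Vainsencher and Bruckstein [VB] described the minimal sets that are also as large as possible for their boundary size. Barequet and Ben-Shachar [BB] studied the effect of adding to a minimal polyomino its boundary.

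The only proof of the full theorem that I know is the original one, in Sections 2–7 of [GLMS]. It takes the Wang–Wang theorem as input and passes through some twenty intermediate statements. It computes the excess of every box, classifies "saturated" sets by forbidden configurations, and rearranges their $\ell_\infty$-components by induction. It then obtains the cones by a second induction that also tracks connectivity.

### What is new

The new contribution is the proof, which consists of three short lemmas and one counting argument. It needs none of the ingredients just listed, and it uses neither compression nor boundary curves. It rests on two observations.

1. Deleting a cone from any finite set never increases its boundary. This gives sufficiency.
2. The size of the boundary is bounded below by a sum of two terms, one for each colour class, and minimality forces equality. This gives necessity.

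The formula for $f$ and a formula for the excess come out as by-products.

Some ingredients have precedents. Counting occupied rows and columns is the standard approach to the *edge* perimeter of polyominoes, where the minimizers are rectangles with cells deleted at the corners; see [AC, K]. Den Hollander, Nardi and Taati [HNT, §7.1] studied the number of neighbours of a one-coloured set, which is the subject of Lemma 3, by reducing it to the edge problem. We prove everything that we use.

## 2. Three lemmas

From now on we use the coordinates $(u,v)=(y+x,\,y-x)$. The vertex set becomes
$$\Lambda=\{(u,v)\in\mathbb Z^2: u\equiv v \pmod 2\},$$
and the neighbours of $z$ are the four points $z+(\pm1,\pm1)$. The *colour* of a vertex is the common parity of its coordinates. Neighbours have opposite colours.

A box is a nonempty set $\Lambda\cap(I\times J)$, where $I$ and $J$ are finite intervals of integers. A cone is a closed quadrant
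$$\{(u,v)\in\Lambda:\ \varepsilon(u-u_0)\ge0,\ \eta(v-v_0)\ge0\}$$
with *apex* $(u_0,v_0)\in\Lambda$ and *direction* $(\varepsilon,\eta)\in\{\pm1\}^2$.

*Rows* are the lines $v=\text{const}$, and *columns* are the lines $u=\text{const}$. We write $u(S)$ and $v(S)$ for the two projections of a set $S$. We write $\Gamma(S)$ for the set of all neighbours of points of $S$, so that $\partial S=\Gamma(S)\setminus S$.

**Lemma 1 (deleting a cone).** *If $S\subset\Lambda$ is finite and $C$ is a cone, then $|\partial(S\setminus C)|\le|\partial S|$. Consequently $f$ is nondecreasing.*

*Proof.* Write $\overline S=S\cup\Gamma(S)$, and let $t$ be the direction of $C$. If $z\in S\cap C$, then $z+t\in\overline S$. The point $z+t$ and its four neighbours all lie in $C$, so $z+t\notin\overline{S\setminus C}$. Hence
$$|\overline{S\setminus C}|\le|\overline S|-|S\cap C|.$$
Subtracting $|S\setminus C|=|S|-|S\cap C|$ gives the first claim.

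Now let $S$ be minimal of size $n+1$, and let $z\in S$ maximize $u+v$. The cone with apex $z$ and direction $(1,1)$ meets $S$ only in $z$. Deleting it shows that $f(n)\le f(n+1)$. ∎

**Lemma 2 (boxes).**

*(a) A box $B=\Lambda\cap(I\times J)$ satisfies $|\partial B|\le|I|+|J|+2$.*

*(b) $f(n)\le2+\lceil\sqrt{8n-4}\,\rceil$.*

*Proof.* (a) The boundary lies in the rectangular frame of $2|I|+2|J|+4$ integer points immediately surrounding $I\times J$. Going round the frame, the points lie alternately in and outside $\Lambda$.

(b) Let $k=\lceil\sqrt{8n-4}\,\rceil$, $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$. Then $4pq\ge k^2-1\ge8n-5$, so the integer $pq$ is at least $2n-1$. The box given by $0\le u<p$ and $0\le v<q$ therefore has $\lceil pq/2\rceil\ge n$ points. Its boundary has at most $k+2$ points by (a), and $f$ is nondecreasing. ∎

For a finite nonempty set $S$, let
$$m(S)=|u(S)|+|v(S)|$$
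be the total number of columns and rows that it meets. Since $|S|\le|u(S)|\,|v(S)|$, we have
$$4|S|\le m(S)^2.\tag{1}$$
A *run* is a set of integers of the form $\{a,a+2,\dots,a+2j\}$ with $j\ge0$.

**Lemma 3 (one colour).** *Let $S\subset\Lambda$ be finite, nonempty and of one colour. Then*
$$|\Gamma(S)|\ge|S|+m(S)+1.\tag{2}$$
*If equality holds, then:*

*(a) $u(S)$ and $v(S)$ are runs;*

*(b) every vertex $w\notin S$ of the same colour as $S$ is the apex of a cone disjoint from $S$.*

*Proof.* Let $X$ be a finite nonempty set of integers of one parity. The set $(X-1)\cup(X+1)$ contains $X+1$ and the further point $\min X-1$. So it has at least $|X|+1$ elements, with equality only if $X$ is a run.

Let $T=S+\{(-1,0),(1,0)\}\subset\mathbb Z^2$, so that $\Gamma(S)=T+\{(0,-1),(0,1)\}$. Apply the preceding remark to each nonempty row of $S$, to each nonempty column of $T$, and to $u(S)$. This gives
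$$|T|\ge|S|+|v(S)|,\qquad|\Gamma(S)|\ge|T|+|u(T)|,\qquad|u(T)|\ge|u(S)|+1.$$
Adding these proves (2). If equality holds, then $u(S)$ and every nonempty row of $S$ are runs. By symmetry, so are $v(S)$ and every nonempty column of $S$. This proves (a).

For (b), translate so that $w=(0,0)$. Then all points of $S$ have even coordinates. The points of $S$ in the row of $w$, if there are any, form a run that avoids $w$, so they lie on one side of $w$. The same holds for the column of $w$. After reflecting in the axes, we may assume that $S$ avoids both nonnegative half-axes. Then $S$ is the disjoint union of
$$S^+=\{(u,v)\in S:\min(u,v)\ge2\}\quad\text{and}\quad S^-=\{(u,v)\in S:\min(u,v)\le-2\}.$$
The function $\min(u,v)$ is positive on $\Gamma(S^+)$ and negative on $\Gamma(S^-)$, so these two sets are disjoint. If $S^+$ and $S^-$ were both nonempty, applying (2) to each would give
$$|\Gamma(S)|\ge|S|+m(S^+)+m(S^-)+2\ge|S|+m(S)+2,$$
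contrary to equality. So one of them is empty. If $S^+$ is empty, the cone $\{u,v\ge0\}$ misses $S$. If $S^-$ is empty, the cone $\{u,v\le0\}$ misses $S$. ∎

## 3. The structure of a minimal set

**Proposition 4.** *Let $A$ be minimal, with $n=|A|$ and $s=|\partial A|$. Then the complement of $A$ is a union of cones, $|\partial\operatorname{enc}(A)|\le s$, and $8n-4\le(s-2)^2$.*

*Proof.* Suppose first that $A$ has only one colour. Then (2) gives $s\ge n+m(A)+1$. Lemma 2(b) gives $s\le n+4$, because $8n-4\le(n+2)^2$. Thus $m(A)\le3$, and $n\le2$ by (1). If $n=2$, then $s\le6$, so the two points have two common neighbours and differ by $(\pm2,0)$ or $(0,\pm2)$. Hence $A$ is a box, and $(n,s)$ is $(1,4)$ or $(2,6)$. Every vertex outside a box is the apex of a cone that misses the box, so all three claims hold.

Now suppose that both colour classes $A_0,A_1$ of $A$ are nonempty. Put $n_i=|A_i|$ and $m_i=m(A_i)\ge2$, and label the classes so that $m_0\ge m_1$. The boundary $\partial A$ is the disjoint union of $\Gamma(A_0)\setminus A_1$ and $\Gamma(A_1)\setminus A_0$. By (2),
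$$|\Gamma(A_i)\setminus A_{1-i}|\ \ge\ |\Gamma(A_i)|-n_{1-i}\ \ge\ n_i-n_{1-i}+m_i+1\qquad(i=0,1).\tag{3}$$
Adding the two bounds gives
$$s\ge m_0+m_1+2.\tag{4}$$

**Step 1: equality holds in (4).** Lemmas 1 and 2(b) give $4=f(1)\le s<3+\sqrt{8n-4}$, so
$$(s-3)^2<8n-4.\tag{5}$$

Suppose that $m_0\ge m_1+3$. By (3) with $i=0$, we have $s\ge n-2n_1+m_1+4$. By (1), it follows that
$$n\le s+\tfrac12m_1^2-m_1-4.$$
Also, (4) gives $s\ge2m_1+5$, so $0\le2m_1-2\le s-7$. Therefore
$$8n-4\ \le\ (2m_1-2)^2+8s-40\ \le\ (s-7)^2+8s-40\ =\ (s-3)^2,$$
which contradicts (5).

Hence $0\le m_0-m_1\le2$, and (1) gives
$$8n-4\ \le\ 2m_0^2+2m_1^2-4\ =\ (m_0+m_1)^2+(m_0-m_1)^2-4\ \le\ (m_0+m_1)^2.$$
Comparing with (5) yields $s-3<m_0+m_1$. So equality holds in (4), and the last display gives $8n-4\le(s-2)^2$.

Equality must now hold throughout (3). Thus, for $i=0,1$,
$$A_{1-i}\subseteq\Gamma(A_i),\quad\text{and } A_i \text{ attains equality in (2).}\tag{6}$$

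**Step 2: the enclosing box.** By Lemma 3(a), $u(A_0)$ and $u(A_1)$ are runs of opposite parity. By (6), every element of either run is at distance 1 from an element of the other. So their minima differ by 1, as do their maxima, and their union $u(A)$ is an interval of integers. Likewise $v(A)$ is an interval. Thus $\operatorname{enc}(A)=\Lambda\cap(u(A)\times v(A))$, and Lemma 2(a) gives
$$|\partial\operatorname{enc}(A)|\le|u(A)|+|v(A)|+2=m_0+m_1+2=s.$$

**Step 3: the cones.** Let $w\in\Lambda\setminus A$, and let $A_i$ be the class with the colour of $w$. By Lemma 3(b), some cone $C$ with apex $w$ misses $A_i$. Let $z\in C$ have the other colour. Both coordinates of $z-w$ are odd, hence nonzero, so all four neighbours of $z$ lie in $C$. Therefore $z\notin\Gamma(A_i)$, and (6) gives $z\notin A_{1-i}$. So $C$ contains $w$ and misses all of $A$. ∎

## 4. Proof of the theorem

Since $N=|B|-|A|$, the condition $N\le E$ says exactly that
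$$\text{there is a minimal set } M \text{ with } |\partial M|=|\partial B| \text{ and } |M|\le|A|.\tag{7}$$

**(i) implies (ii) and (iii).** Let $A$ be minimal. By Proposition 4, its complement is a union of cones. By the same proposition and the monotonicity of $f$,
$$|\partial B|\le|\partial A|=f(|A|)\le f(|B|)\le|\partial B|.$$
So $|\partial A|=|\partial B|$, and (7) holds with $M=A$.

**Each of (ii) and (iii) implies (i).** In both cases $|\partial A|\le|\partial B|$. Under (ii) this is given. Under (iii), the finite set $B\setminus A$ is covered by finitely many cones that miss $A$. Deleting them from $B$ one at a time leaves exactly $A$, and by Lemma 1 no deletion increases the boundary.

With $M$ as in (7), we now have
$$|\partial A|\le|\partial B|=f(|M|)\le f(|A|).$$
So $A$ is minimal. ∎

## 5. The numerical condition made explicit

The following corollary depends only on Sections 2 and 3. It confirms that the excess is always defined, and it makes the condition $N\le E$ directly checkable. It recovers the formula of [AYVWB, S], here without a connectivity assumption, and a form of the excess formula of [GLMS].

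**Corollary 5.** *For every $n\ge1$, we have $f(n)=2+\lceil\sqrt{8n-4}\,\rceil$.*

*Let $B=\Lambda\cap([a,b]\times[c,d])$ be a box, with both intervals chosen as small as possible, and put $\alpha=b-a$ and $\beta=d-c$. Then $|\partial B|=\alpha+\beta+4$, some minimal set has this boundary size, and*
$$\operatorname{Ex}(B)=|B|-1-\left\lfloor\frac{(\alpha+\beta+1)^2+4}{8}\right\rfloor.$$
*In particular, when $B=\operatorname{enc}(A)$, the condition $N\le E$ is equivalent to $8|A|>(\alpha+\beta+1)^2+4$.*

*Proof.* The formula for $f$ follows from Lemma 2(b) and the last claim of Proposition 4.

To compute $|\partial B|$, we check that every vertex of the frame in Lemma 2(a) has a neighbour in $B$. By symmetry, consider $(b+1,v)\in\Lambda$ with $c-1\le v\le d+1$. One of the points $(b,v\pm1)$ lies in $B$ unless $c=d=v$. In that case $(b,c)\notin\Lambda$, so $B$ misses the column $u=b$, contrary to the choice of intervals. Hence $s:=|\partial B|=\alpha+\beta+4$.

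We have $f(1)=4$, $f(2)=6$ and $f(3)=7$. For $n\ge3$ we have $\sqrt{8n+4}-\sqrt{8n-4}<1$, so $f$ takes every integer value from 6 on. Either $|B|=1$ and $s=4$, or $s\ge f(2)=6$. In both cases $s$ is a value of $f$.

The least $n$ with $f(n)=s$ is therefore the least $n$ with $f(n)\ge s$, that is, with $8n-4>(s-3)^2$. This number is $1+\lfloor((s-3)^2+4)/8\rfloor$, and the remaining claims follow. ∎

## References

[AC] L. Alonso and R. Cerf, *The three dimensional polyominoes of minimal area*, Electron. J. Combin. 3(1) (1996).

[AYVWB] Y. Altshuler, V. Yanovsky, D. Vainsencher, I. A. Wagner and A. M. Bruckstein, *On minimal perimeter polyminoes*, in Discrete Geometry for Computer Imagery (DGCI 2006), Springer, 2006.

[BB] G. Barequet and G. Ben-Shachar, *Minimum-perimeter lattice animals and the constant-isomer conjecture*, Electron. J. Combin. 29(3) (2022), P3.45; arXiv:2205.07025.

[GLMS] R. Gupta, I. Levcovitz, A. Margolis and E. Stark, *Planar lattice subsets with minimal vertex boundary*, Electron. J. Combin. 28(3) (2021), P3.57; arXiv:2009.12122. The numbering and the description of the proof above refer to the arXiv version of September 2020.

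[HNT] F. den Hollander, F. R. Nardi and S. Taati, *Metastability of hard-core dynamics on bipartite graphs*, arXiv:1710.10232.

[K] S. Kurz, *Counting polyominoes with minimum perimeter*, Ars Combin. 88 (2008), 161–174.

[S] N. Sieben, *Polyominoes with minimum site-perimeter and full set achievement games*, European J. Combin. 29 (2008), 108–117.

[VB] D. Vainsencher and A. M. Bruckstein, *On isoperimetrically optimal polyforms*, Theoret. Comput. Sci. 406 (2008), 146–159.

[WW] D.-L. Wang and P. Wang, *Discrete isoperimetric problems*, SIAM J. Appl. Math. 32 (1977), 860–870.
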